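\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,booktabs,enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbf{z}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
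\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}
\title{Colored vertex models and partial Jacquet integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brubaker, Buciumas, Bump and Gustafsson proved that the values of the Iwahori
and parahoric Whittaker functions of an unramified principal series of $\GL_r$
are partition functions of a colored vertex model. We give a short proof that
treats all parahoric subgroups at once. The Jacquet integral is evaluated one
matrix entry at a time. A commutator relation and a $2\times2$ matrix identity
show that each of these integrations advances one row of the model past one
path. No intertwining operators, Yang-Baxter equations, cell decompositions or
merging of colors are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whittaker functions on $\GL_r$ over a nonarchimedean local field $F$ are defined
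by integrals over a maximal unipotent subgroup, yet their values can often be
written as finite sums over configurations of lattice paths. For the spherical
vector this follows by combining the Casselman-Shalika formula \cite{CS} with
Tokuyama's identity \cite{Tok}, read as a statement about the six-vertex model
\cite{HK,BBF}. Building on the colored models of Borodin and Wheeler \cite{BW},
Brubaker, Buciumas, Bump and Gustafsson \cite{BBBG} extended this description to
vectors fixed by any standard parahoric subgroup $K_\J$, and to arbitrary group
elements.

Our purpose is to give a simple proof of their theorem. Let $\psi^\J_w$ be the
standard $K_\J$-fixed Whittaker functions, indexed by the set $W^\J$ of shortest
coset representatives in $S_r/W_\J$. Let $Z(\mathfrak S^\J_{\z,\lambda,w_1,w_2})$
be the partition function of the parahoric lattice model, and let
$\rho=(r-1,\dots,1,0)$. The definitions are recalled in
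Sections~\ref{sec:whittaker} and~\ref{sec:model}.

\begin{maintheorem}\label{thm:main}
Let $\J\subseteq\{1,\dots,r-1\}$, let $w_1,w_2\in W^\J$ and let
$\lambda\in\ZZ^r$. Then $\psi^\J_{w_1}(\z;\varpi^{-\lambda}w_2)=0$ unless
$\lambda$ is $w_2$-almost dominant. If $\lambda$ is $w_2$-almost dominant and
$\lambda_r\geqslant0$, then for all $\z\in(\CC^\times)^r$
\[
 Z(\mathfrak S^\J_{\z,\lambda,w_1,w_2})
 =\z^\rho\,\psi^\J_{w_1}(\z;\varpi^{-\lambda}w_2).
\]
\end{maintheorem}

This is the first main theorem of \cite{BBBG}, in the precise form given in
Theorems~7.2 and~8.3 there. The Iwahori case is $\J=\varnothing$. The theorem
accounts for the value at every $g\in\GL_r(F)$, by Remark~\ref{rem:allg}.

Two approaches to this result precede ours. In \cite{BBBG} the two sides are
shown, in the Iwahori case, to satisfy the same Demazure recursion and initial
condition. For the Whittaker function the recursion comes from the theory of
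intertwining operators \cite{Cas,CS,BBL}. For the partition function it comes
from a Yang-Baxter equation, which is checked by computer. The parahoric case is
then deduced by merging colors, through a cancellation argument organized on
trees of partial states. Related principles for merging colors appear in
\cite{BW,ABW,BN}.

The second approach, due to Naprienko \cite{Nap}, is the closest to ours. It
extends McNamara's direct evaluation of the spherical Jacquet integral \cite{McN}
to Iwahori fixed vectors, and it applies to metaplectic covers as well. An
algorithm for the Iwahori decomposition divides the unipotent group into cells.
The additive character is expressed in coordinates adapted to the cells, the
integral over each cell is computed, and the cells are matched with states by way
of colored Lusztig data. This is carried out for a model dual to that of
\cite{BBBG}, with the remark that another reduced word gives the original model.

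The idea of obtaining Boltzmann weights directly from the Jacquet integral is
thus due to these authors, and our identity \eqref{eq:gl2} is a form of the rank
one identity that drives their algorithms. The simplification comes from two
observations.
\begin{itemize}[leftmargin=2\parindent]
\item There is a family of \emph{partial} Jacquet integrals that is closed under
the rank one step. The unipotent factor produced by that step turns into the
additive character for the next step. So we never have to factor a general
unipotent matrix, or to follow the character through a change of coordinates.
\item A column number and a color can be combined into a single rational number.
In terms of these numbers the rank one step is the same for every parahoric
subgroup. Equal colors need no separate treatment.
\end{itemize}

We use the standard double coset decompositions of $\GL_r(F)$, and the
convergence and analytic continuation that enter the definition of the Jacquet
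integral. Everything else is proved below. The other results of \cite{BBBG}, such
as the Yang-Baxter equation and the recursion for general split groups, are
neither used nor reproved.

\section{Outline of the paper}

In Section~\ref{sec:whittaker} we label the cosets $\varpi^{-m}wK_\J$ by vectors
$p$ with entries in $\frac1r\ZZ$. The entries of $p$ are also the places where
paths enter the top of the lattice. In Section~\ref{sec:model} we read a row of
the model from left to right, and find that it transforms $p$ by a sequence of
moves, each involving two entries. Section~\ref{sec:partial} contains the main
computation: integrating over the $(i,j)$ entry of a lower triangular matrix
performs one such move, on the $j$-th and $i$-th entries of $p$. The $j$-th column
of the matrix therefore corresponds to the $j$-th row of the model, and
Theorem~\ref{thm:main} follows in Section~\ref{sec:proof}.

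\section{Parahoric Whittaker functions}\label{sec:whittaker}

Our conventions agree with those of \cite{BBBG}. Let $\oo$ be the ring of
integers of $F$, with maximal ideal $\pp=\varpi\oo$ and valuation $\ord$. Put
$q=|\oo/\pp|$ and $v=q^{-1}$. In $G=\GL_r(F)$ let $B$ be the upper triangular
subgroup, with modular character
$\delta(b)=\prod_a|b_{aa}|^{r+1-2a}$, and let $N_-$ be the lower triangular
unipotent subgroup. We give $\oo$ volume $1$, and use the product measure in the
matrix entries on unipotent groups.

Write $e_{ab}$ for the matrix units and $u_{ab}(y)=1+ye_{ab}$ for $a\ne b$. Let
$h_a(y)$ be the diagonal matrix with $y$ in place $a$ and $1$ elsewhere, and let
$\varpi^\lambda=\prod_a h_a(\varpi^{\lambda_a})$. We identify $w\in S_r$ with the
matrix $\sum_a e_{w(a),a}$. It acts on vectors by $(wp)_a=p_{w^{-1}(a)}$.

Fix $\J\subseteq\{1,\dots,r-1\}$. Choose \emph{colors}
$\gamma=(\gamma_1\geqslant\dots\geqslant\gamma_r)$ in $\{1,\dots,r\}$ such that
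$\gamma_a=\gamma_{a+1}$ exactly when $a\in\J$. The standard parahoric subgroup is
\[
 K_\J=\{k\in\GL_r(\oo)\mid k_{ab}\in\pp\text{ whenever }\gamma_a>\gamma_b\}.
\]
The stabilizer of $\gamma$ in $S_r$ is $W_\J$. The set $W^\J$ consists of the
permutations that are increasing on each interval where $\gamma$ is constant. The
Iwasawa and Bruhat decompositions give
\begin{equation}\label{eq:cosets}
 G=\bigsqcup_{w\in W^\J}BwK_\J
  =\bigcup_{\lambda\in\ZZ^r,\ w\in W^\J}N_-\varpi^{-\lambda}wK_\J .
\end{equation}
Hence the $K_\J$-fixed vectors of the principal series with parameter $\z^{-1}$
have a basis $\{\Psi^\J_w\}_{w\in W^\J}$, where $\Psi^\J_w$ is supported on
$BwK_\J$ and
\[
 \Psi^\J_w(bwk)=\delta^{1/2}(b)\prod_a z_a^{-\ord b_{aa}}
 \qquad(b\in B,\ k\in K_\J).
\]

Let $\psi$ be a character of $F$ that is trivial on $\oo$ but not on $\pp^{-1}$,
and put $\psi(n)=\psi(\sum_a n_{a+1,a})$ for $n\in N_-$. (Allowing a different
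such character for each simple root amounts to conjugating by a diagonal matrix
of units, which does not change the values in Theorem~\ref{thm:main}.) Define
\begin{equation}\label{eq:jacquet}
 \psi^\J_w(\z;g)=\delta^{1/2}(g)\int_{N_-}\Psi^\J_w(ng)\,\overline{\psi(n)}\,dn ,
\end{equation}
where $\delta(bk)=\delta(b)$ for $b\in B$ and $k\in\GL_r(\oo)$. The integral
converges absolutely for $|z_1|>\dots>|z_r|$, and is defined on the rest of
$(\CC^\times)^r$ by holomorphic continuation \cite[\S2]{CS}. Partition functions
are polynomials in $\z$, so \emph{we may and do assume that
$|z_1|>\dots>|z_r|$.}

\begin{remark}\label{rem:allg}
By \eqref{eq:cosets}, any $g\in G$ can be written as
$n\,\varpi^{-d}\varpi^{-\lambda}w_2k$ with $n\in N_-$, $d\in\ZZ$, $\lambda_r=0$,
$w_2\in W^\J$ and $k\in K_\J$. The integral in \eqref{eq:jacquet} at $g$ is
$\psi(n)(z_1\cdots z_r)^d$ times the integral at $\varpi^{-\lambda}w_2$. So
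Theorem~\ref{thm:main} gives every value of $\psi^\J_w$.
\end{remark}

A \emph{site} is an element $s$ of $\frac1r\ZZ$. It has a \emph{column}
$\ceil s\in\ZZ$ and a \emph{color} $c(s)\in\{1,\dots,r\}$, determined by
$s=\ceil s-(c(s)-1)/r$. Put $\varepsilon(s,t)=1$ if $c(t)>c(s)$, and
$\varepsilon(s,t)=0$ otherwise. Then
\begin{equation}\label{eq:ceil}
 \ceil{s-t}=\ceil s-\ceil t+\varepsilon(s,t).
\end{equation}
We apply $\ceil{\cdot}$ and $c$ to vectors entrywise. A \emph{position} is a
vector $p$ of $r$ sites such that $c(p)=w\gamma$ for some $w\in S_r$. It defines
the point
\[
 x_p=\varpi^{-\ceil p}\,wK_\J\in G/K_\J ,
\]
which does not depend on the choice of $w$. These are the familiar coordinates on
an apartment in the space of norms on $F^r$ \cite{GI}. We need only the following
facts about them.

\begin{lemma}\label{lem:action}
Let $p$ be a position.
\begin{enumerate}[label=\textnormal{(\roman*)}]
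\item If $\ord y\geqslant p_b-p_a$, then $u_{ab}(y)$ fixes $x_p$.
\item We have $\sigma x_p=x_{\sigma p}$ for $\sigma\in S_r$, and $h_a(y)$ acts on
$x_p$ by subtracting $\ord y$ from $p_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=\ceil p$ and $c(p)=w\gamma$. The matrix
\[
 w^{-1}\varpi^m u_{ab}(y)\varpi^{-m}w
 =u_{w^{-1}(a),w^{-1}(b)}(\varpi^{m_a-m_b}y)
\]
lies in $K_\J$ when $\ord y+m_a-m_b\geqslant\varepsilon(p_b,p_a)$. By
\eqref{eq:ceil} this is the condition in (i). Part (ii) holds because
$\sigma\varpi^{-m}=\varpi^{-\sigma m}\sigma$ and diagonal matrices of units fix
$x_p$.
\end{proof}

To $\lambda\in\ZZ^r$ and $w_2\in W^\J$ we attach the position
\begin{equation}\label{eq:top}
 p^\circ\quad\text{with}\quad \ceil{p^\circ}=\lambda+\rho,\qquad
 c(p^\circ)=w_2\gamma .
\end{equation}
One calls $\lambda$ \emph{$w_2$-almost dominant} if, for each $a<r$, the
difference $\lambda_a-\lambda_{a+1}$ is at least $0$ when
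$w_2^{-1}(a)<w_2^{-1}(a+1)$, and at least $-1$ otherwise. Since $w_2\in W^\J$, we
have $w_2^{-1}(a)>w_2^{-1}(a+1)$ exactly when $c(p^\circ_a)<c(p^\circ_{a+1})$.
Therefore
\begin{equation}\label{eq:almost}
 \lambda\text{ is $w_2$-almost dominant}\iff p^\circ_1>\dots>p^\circ_r .
\end{equation}

Finally we renormalize, to remove $\rho$ and the half-integer powers of $q$. Fix
$w_1\in W^\J$ and regard $f=|\det|^{(r-1)/2}\Psi^\J_{w_1}$ as a function on
$G/K_\J$. It is invariant under upper triangular unipotent matrices, and
\begin{equation}\label{eq:f}
 f(h_a(y)x)=(q^{r-a}z_a)^{-\ord y}f(x),\qquad
 f(x_p)=\begin{cases}
 \prod_a(q^{r-a}z_a)^{\ceil{p_a}}&\text{if }c(p)=w_1\gamma,\\
 0&\text{otherwise.}\end{cases}
\end{equation}
Let $\theta(y)=\psi(\varpi^{-1}y)$, a character that is trivial on $\pp$ but not
on $\oo$, and put $\theta(n)=\theta(\sum_a n_{a+1,a})$ for $n\in N_-$. The
substitution $n\mapsto\varpi^\rho n\varpi^{-\rho}$ in \eqref{eq:jacquet} replaces
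$\psi$ by $\theta$ and multiplies the measure by $\delta(\varpi^{-\rho})$. Also
$\Psi^\J_{w_1}(\varpi^\rho g)=\delta^{1/2}(\varpi^\rho)\z^{-\rho}\Psi^\J_{w_1}(g)$.
With $m=\lambda+\rho$ we obtain
\begin{equation}\label{eq:start}
\begin{split}
 \z^\rho\psi^\J_{w_1}(\z;\varpi^{-\lambda}w_2)
 &=\delta^{1/2}(\varpi^{-m})\int_{N_-}\Psi^\J_{w_1}(n\varpi^{-m}w_2)\,
   \overline{\theta(n)}\,dn\\
 &=v^{\sum_a(a-1)m_a}\int_{N_-}f(nx_{p^\circ})\,\overline{\theta(n)}\,dn .
\end{split}
\end{equation}

\section{The parahoric lattice model}\label{sec:model}

In \cite[\S6]{BBBG} each column of the model is defined by fusing $r$
\emph{monochrome} columns, with colors $1,\dots,r$ from left to right. The fused
and monochrome systems have the same partition function by construction, and we
work with the monochrome one. The columns are numbered $N,\dots,1,0$ from left to
right, where $N\geqslant\lambda_1+r-1$. So the monochrome columns are exactly the
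sites $s$ with $-1<s\leqslant N$, in decreasing order. The rows are numbered
$1,\dots,r$ from the top.

A state assigns a spin to every edge. A horizontal edge carries a color or the
empty spin $+$. A vertical edge at the site $s$ carries either $c(s)$, in which
case we call it \emph{occupied}, or $+$. The weight of a state is the product of
the vertex weights in Table~\ref{tab:weights}. The state is \emph{admissible} if
all of its vertices occur in the table. The colored edges then form paths that
run downward and to the right.

\begin{table}[ht]
\centering
\begin{tabular}{ccccll}
\toprule
left&top&right&bottom&weight&description\\
\midrule
$+$&$+$&$+$&$+$&$1$&empty vertex\\
$+$&$c$&$+$&$c$&$-v$&a path goes straight down\\
$+$&$c$&$c$&$+$&$1$&a path turns right\\
$c$&$+$&$+$&$c$&$(1-v)z_j$&a path turns down\\
$d$&$+$&$d$&$+$&$z_j$ if $c=d$; \ $1$ if $c\neq d$&a path goes straight right\\
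$d$&$c$&$d$&$c$&$z_j$ if $c=d$; \ $v$ if $c>d$; \ $1$ if $c<d$&two paths cross\\
\bottomrule
\end{tabular}
\medskip
\caption{The weights of \cite{BBBG} for a vertex in row $j$ at a site of color
$c$. Here $d$ is any color. All other configurations have weight $0$.}
\label{tab:weights}
\end{table}

Let $\lambda$ be $w_2$-almost dominant with $\lambda_r\geqslant0$. The system
$\mathfrak S^\J_{\z,\lambda,w_1,w_2}$ has spin $+$ along its left and bottom
boundaries, and the color $(w_1\gamma)_j$ at the right end of row $j$. On the top
boundary it has the color $(w_2\gamma)_a$ in column $\lambda_a+r-a$ for each $a$.
In other words, the occupied top edges are at the sites
$p^\circ_1>\dots>p^\circ_r$. The partition function $Z$ is the sum of the weights
of all states with these boundary spins.

Put $\eta_0=-v$, and $\eta_k=1-v$ for $k\geqslant1$.

\begin{definition}\label{def:sweep}
Let $p$ be a position with $p_j>\dots>p_r$. A \emph{$j$-sweep} $p\to p'$ is a
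sequence of moves, one for each of $i=j+1,\dots,r$ in this order. Move $i$ acts on
the current entries $(s,t)$ in places $j$ and $i$, and is one of the following:
\[
\begin{array}{lll}
 \text{a \emph{pass}}&(s,t)\mapsto(s,t),&\text{of weight }v^{\varepsilon(s,t)};\\[2pt]
 \text{an \emph{exchange}}&(s,t)\mapsto(t,s-k),&\text{of weight }\eta_kz_j^k,
 \text{ where $k\in\ZZ$ and $0\leqslant k<s-t$.}
\end{array}
\]
The weight $\wt(p\to p')$ of the sweep is the product of the weights of its
moves. The sweep is \emph{strict} if $p'_{j+1}>\dots>p'_r$.
\end{definition}

At move $i$ we have $t=p_i$ and $s\in\{p_j,\dots,p_{i-1}\}$, so always $s>t$. Sums
over sweeps are sums over sequences of moves.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[gray] (0,0)--(12,0);
\foreach \x in {1,...,11} \draw[gray!50] (\x,-0.8)--(\x,0.8);
\draw[line width=1.5pt,red,rounded corners] (1,0.8)--(1,0)--(5,0)--(5,-0.8);
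\draw[line width=1.5pt,blue] (3,0.8)--(3,-0.8);
\draw[line width=1.5pt,green!60!black] (8,0.8)--(8,-0.8);
\draw[line width=1.5pt,blue,rounded corners] (11,0.8)--(11,0)--(12,0);
\node[above] at (1,0.8) {$p_1$};
\node[above] at (3,0.8) {$p_2$};
\node[above] at (8,0.8) {$p_3$};
\node[above] at (11,0.8) {$p_4$};
\node[below] at (3,-0.8) {$p'_2$};
\node[below] at (5,-0.8) {$p'_3$};
\node[below] at (8,-0.8) {$p'_4$};
\end{tikzpicture}
\caption{A row with $r=4$. Its sweep is a pass, an exchange with $k=1$ and an
exchange with $k=0$, giving $p'=(p_4,\,p_2,\,p_1-1,\,p_3)$.}
\label{fig:row}
\end{figure}

\begin{lemma}\label{lem:row}
Let $p$ be a position with $N\geqslant p_j>\dots>p_r>-1$. Consider the admissible
states of row $j$ alone that have occupied top sites $p_j,\dots,p_r$, spin $+$ at
the left end and a color at the right end. They are in bijection with the strict
$j$-sweeps $p\to p'$. The state attached to a sweep has occupied bottom sites
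$p'_{j+1},\dots,p'_r$, the color $c(p'_j)$ at the right end, and weight
$\wt(p\to p')\,z_j^{\ceil{p'_j}}$.
\end{lemma}

\begin{proof}
Read the row from left to right, as in Figure~\ref{fig:row}. Suppose that we
arrive with horizontal spin $+$ at an occupied top site $s$, as first happens at
$s=p_j$. The path entering at $s$ does one of three things.
\begin{enumerate}[label=(\alph*)]
\item It goes straight down, with weight $-v$. In this case put $k=0$.
\item It turns right, and turns down at a site $s-k$, $k\geqslant1$, whose top
edge is empty.
\item It turns right and runs to the end of the row.
\end{enumerate}
In cases (b) and (c) it collects a factor $z_j$ at each later site of its own
color that it reaches. This gives $(1-v)z_j^k$ in case (b) and $z_j^{\ceil s}$ in
case (c). In addition, at each occupied top site $t$ on its way, it crosses a path
going down and collects $v^{\varepsilon(s,t)}$. We record each such crossing as a
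pass. In cases (a) and (b) the horizontal spin then stays $+$ up to the next
occupied top site $t<s-k$, which exists because the right end is colored. We
record the exchange $(s,t)\mapsto(t,s-k)$ and continue with $t$ in the role of
$s$.

The result is a sweep that determines the state and has the asserted weight. Its
entries $p'_{j+1},\dots,p'_r$ list the occupied bottom sites from left to right,
so it is strict.

Conversely, given a sweep, we try to draw the paths by the same rules. An exchange
at move $i$ sends a path down at $p'_i=s-k>p_i$. The only possible obstruction is
that, if move $i-1$ was a pass, this site must lie to the right of the site
$p_{i-1}=p'_{i-1}$ just crossed. For a strict sweep it does.
\end{proof}

A $j$-sweep does not alter the entries in places before $j$, and the only
$r$-sweep is the empty one. Applying the lemma to the rows in turn gives the
following formula.

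\begin{corollary}\label{cor:Z}
We have
\[
 Z(\mathfrak S^\J_{\z,\lambda,w_1,w_2})
 =\sum\ \z^{\ceil{p^{(r)}}}\prod_{j=1}^{r-1}\wt\bigl(p^{(j)}\to p^{(j+1)}\bigr),
\]
summed over all chains $p^\circ=p^{(1)}\to\dots\to p^{(r)}$ in which the $j$-th
arrow is a strict $j$-sweep and $c(p^{(r)})=w_1\gamma$.
\end{corollary}

\section{Partial Jacquet integrals}\label{sec:partial}

Let $N_j$ be the subgroup of $N_-$ generated by the $u_{ab}(y)$ with
$a>b\geqslant j$. For $x\in G/K_\J$ put
\[
 \WW_j(x)=\int_{N_j}f(nx)\,\overline{\theta(n)}\,dn .
\]
Thus $\WW_r=f$, and $\WW_1$ is the integral in \eqref{eq:start}. Clearly
\begin{equation}\label{eq:equivariant}
 \WW_j(nx)=\theta(n)\WW_j(x)\qquad(n\in N_j).
\end{equation}

Fix $j<r$. We pass from $\WW_{j+1}$ to $\WW_j$ one variable at a time. For
$j\leqslant i\leqslant r$ let $u=1+\sum_{b>i}y_be_{bj}$, and define
\[
 C_i(x)=\int_{F^{r-i}}\WW_{j+1}(ux)\,dy_{i+1}\cdots dy_r,\qquad
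 E_i(x)=\int_{F^{r-i}}\WW_{j+1}(ux)\,\overline{\theta(y_{i+1})}\,
 dy_{i+1}\cdots dy_r ,
\]
with the understanding that $y_{r+1}=0$. Then $E_j=\WW_j$ and $E_r=\WW_{j+1}$, and
\begin{equation}\label{eq:fubini}
 E_{i-1}(x)=\int_F C_i(u_{ij}(y)x)\,\overline{\theta(y)}\,dy\qquad(j<i\leqslant r).
\end{equation}
All of these integrals converge absolutely. Indeed, $N_-$ is the product, with the
product measure, of the group being integrated over and the remaining root
subgroups placed on its right. Small elements of the latter fix $x$, so each
partial integral of $|f|$ is at most a constant times $\int_{N_-}|f(nx)|\,dn$.

The next lemma says that $E_i$ is a translate of $C_i$, and that $C_i$ is
homogeneous. The commutator computation in its proof is the one familiar from root
exchange in the theory of automorphic forms (see for example \cite{GRS}).

\begin{lemma}\label{lem:translate}
For $j<i\leqslant r$ and $y\in F^\times$,
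\[
 C_i(u_{ji}(-1)x)=E_i(x),\qquad C_i(h_j(y)x)=(q^{i-j}z_j)^{-\ord y}\,C_i(x).
\]
\end{lemma}

\begin{proof}
The group $N_{j+1}$ normalizes the group generated by the $u_{jb}(\cdot)$ with
$b>j$, and $f$ is invariant under the latter. So $\WW_{j+1}$ is invariant under
$u_{ji}(-1)$. Matrix multiplication gives
\[
 u\,u_{ji}(-1)=u_{ji}(-1)\,n\,u,\qquad n=1-\sum_{b>i}y_be_{bi}\in N_{j+1}.
\]
Since $\theta(n)=\overline{\theta(y_{i+1})}$, the first identity follows from
\eqref{eq:equivariant}.

Next, $h_j(y)$ commutes with $N_{j+1}$, so by \eqref{eq:f} it multiplies
$\WW_{j+1}$ by $(q^{r-j}z_j)^{-\ord y}$. Moving $h_j(y)$ to the left of $u$
replaces each $y_b$ by $yy_b$. Changing variables back contributes
$q^{(r-i)\ord y}$, which gives the second identity.
\end{proof}

\begin{proposition}\label{prop:rankone}
Let $j<i\leqslant r$. Write $x(s,t)$ for $x_p$, where $p_j=s$, $p_i=t$ and the
other entries of $p$ are held fixed. If $s>t$, then
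\[
 E_{i-1}(x(s,t))=v^{\ceil{s-t}}E_i(x(s,t))
 +\sum_{0\leqslant k<s-t}\eta_k\,(q^{i-j-1}z_j)^k\,E_i(x(t,s-k)).
\]
\end{proposition}

\begin{proof}
We evaluate the integrand of \eqref{eq:fubini} at $y$ with $\ord y=k$, using
Lemmas~\ref{lem:action} and~\ref{lem:translate}.

Suppose that $k\geqslant s-t$. Then $u_{ij}(y)$ fixes $x(s,t)$. So does
$u_{ji}(-1)$, because $s>t$. Hence
\[
 C_i(u_{ij}(y)x(s,t))=E_i(x(s,t)).
\]

Suppose that $k<s-t$. In the rows and columns $j,i$, the matrix $u_{ij}(y)$
factors as
\begin{equation}\label{eq:gl2}
 \begin{pmatrix}1&0\\y&1\end{pmatrix}
 =\begin{pmatrix}-y^{-1}&0\\0&1\end{pmatrix}
  \begin{pmatrix}1&-1\\0&1\end{pmatrix}
  \begin{pmatrix}0&1\\y&0\end{pmatrix}
  \begin{pmatrix}1&y^{-1}\\0&1\end{pmatrix}.
\end{equation}
The last factor fixes $x(s,t)$, since $-k>t-s$. The third factor sends $x(s,t)$ to
$x(t,s-k)$. The first two factors are $h_j(-y^{-1})$ and $u_{ji}(-1)$. Hence
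\[
 C_i(u_{ij}(y)x(s,t))=(q^{i-j}z_j)^k\,E_i(x(t,s-k)).
\]

It remains to integrate $\overline\theta$. Its integral over $\pp^k$ is $v^k$ for
$k\geqslant1$ and $0$ for $k\leqslant0$. So the first range of $y$ contributes the
factor $v^{\ceil{s-t}}$. The integral over $\{\ord y=k\}$ is $\eta_kv^k$ for
$k\geqslant0$ and $0$ for $k<0$, which gives the sum.
\end{proof}

\section{Whittaker functions as partition functions}\label{sec:proof}

Up to powers of $q$, the terms in Proposition~\ref{prop:rankone} are the moves of
Definition~\ref{def:sweep}. These powers telescope. For a position $p$ and
$1\leqslant j\leqslant r$, define
\[
 A_j(p)=v^{\sum_{a<j}(r-a)\ceil{p_a}+\sum_{a\geqslant j}(a-j)\ceil{p_a}}\;\WW_j(x_p).
\]
By \eqref{eq:start} and \eqref{eq:f},
\begin{equation}\label{eq:ends}
 A_1(p^\circ)=\z^\rho\psi^\J_{w_1}(\z;\varpi^{-\lambda}w_2),\qquad
 A_r(p)=\begin{cases}\z^{\ceil p}&\text{if }c(p)=w_1\gamma,\\
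 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{prop:branch}
We have $A_j(p)=0$ unless $p_j>\dots>p_r$. If these inequalities hold and $j<r$,
then
\[
 A_j(p)=\sum_{\text{strict $j$-sweeps }p\to p'}\wt(p\to p')\,A_{j+1}(p').
\]
\end{proposition}

\begin{proof}
Suppose that $p_a\leqslant p_{a+1}$ for some $a\geqslant j$. Choose $y\in\oo$ with
$\theta(y)\neq1$. Then $u_{a+1,a}(y)$ lies in $N_j$ and fixes $x_p$, so
$\WW_j(x_p)=0$ by \eqref{eq:equivariant}. This proves the first assertion.

For the second, define for $j\leqslant i\leqslant r$
\[
 \widetilde E_i(p)=v^{\sum_a\kappa^i_a\ceil{p_a}}E_i(x_p),\qquad
 \kappa^i_a=\begin{cases}
 r-a&\text{if }a<j,\\
 i-j&\text{if }a=j,\\
 a-j-1&\text{if }j<a\leqslant i,\\
 a-j&\text{if }a>i.\end{cases}
\]
Then $\widetilde E_j=A_j$ and $\widetilde E_r=A_{j+1}$. For $i>j$ put $e=i-j-1$.
The vectors $\kappa^{i-1}$ and $\kappa^i$ differ only in places $j$ and $i$, where
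their entries are $(e,e+1)$ and $(e+1,e)$ respectively. By \eqref{eq:ceil},
\begin{align*}
 v^{e\ceil s+(e+1)\ceil t}\cdot v^{\ceil{s-t}}
   &=v^{\varepsilon(s,t)}\cdot v^{(e+1)\ceil s+e\ceil t},\\
 v^{e\ceil s+(e+1)\ceil t}\cdot q^{ek}&=v^{(e+1)\ceil t+e\ceil{s-k}}.
\end{align*}
So, displaying only the entries in places $j$ and $i$,
Proposition~\ref{prop:rankone} reads
\[
 \widetilde E_{i-1}(s,t)=v^{\varepsilon(s,t)}\widetilde E_i(s,t)
 +\sum_{0\leqslant k<s-t}\eta_kz_j^k\,\widetilde E_i(t,s-k)\qquad(s>t).
\]
The right side is the sum over all choices of move $i$. Applying this for
$i=j+1,\dots,r$ expresses $A_j(p)$ as the sum of $\wt(p\to p')A_{j+1}(p')$ over all
$j$-sweeps. By the first assertion, the sweeps that are not strict contribute zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\lambda$ is not $w_2$-almost dominant, then $A_1(p^\circ)=0$ by
\eqref{eq:almost} and Proposition~\ref{prop:branch}. Otherwise, apply
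Proposition~\ref{prop:branch} for $j=1,\dots,r-1$. In view of \eqref{eq:ends},
this writes $\z^\rho\psi^\J_{w_1}(\z;\varpi^{-\lambda}w_2)$ as the sum in
Corollary~\ref{cor:Z}.
\end{proof}

\begin{example}
Let $r=3$, $\J=\{1\}$ and $\gamma=(2,2,1)$. Take $\lambda=0$ and $w_1=w_2=1$, so
that $p^\circ=(\frac53,\frac23,0)$. The final position must have colors $(2,2,1)$,
so the moves involving the third entry are passes, each of weight $1$. The
remaining move is either a pass of weight $1$ or an exchange with $k=0$. Thus
$Z=z_1^2z_2-vz_1z_2^2$, and $\psi^\J_1(\z;1)=1-vz_2/z_1$. This agrees with the
parahoric Casselman-Shalika formula of \cite[\S4]{BBBG}.
\end{example}

\begin{remark}
The merging of colors, which is a step in the proof in \cite{BBBG}, now becomes a
consequence of the theorem. Since
$\Psi^\J_{w_1}=\sum_{\sigma\in W_\J}\Psi^\varnothing_{w_1\sigma}$,
Theorem~\ref{thm:main} gives
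\[
 Z(\mathfrak S^\J_{\z,\lambda,w_1,w_2})
 =\sum_{\sigma\in W_\J}Z(\mathfrak S^\varnothing_{\z,\lambda,w_1\sigma,w_2})
\]
whenever $v^{-1}$ is a prime power. Both sides are polynomials in $v$, so the
identity holds for all~$v$.
\end{remark}

\end{document}
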